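\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathsf m}

\title{A short proof of tightness for random walks driven by the planar Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
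Ding and Wang proved that, at high temperature, random walks on a fine planar lattice whose resistances are exponentials of a regularized Gaussian free field are tight as the mesh goes to zero. We give a short, self-contained proof of this theorem and of the accompanying tightness of effective resistances and expected exit times. The proof works directly on the lattice and allows every mesh size up to the regularization scale. It rests on a deterministic Russo-Seymour-Welsh inequality for extremal length, and on a single product of annulus capacities that controls both the decay of energy and the Harnack constant.
\end{abstract}

\section{Introduction}

We work with the model of Ding and Wang \cite{DW}. Let $W$ be a white noise on $\R^2\times(0,\infty)$. For $n\geq1$, the Gaussian free field regularized at scale $2^{-n}$ is
\[
\phi_n(x)=\int_{4^{-n}}^1\int_{\R^2}\Phi_t(x-y)\,W(dy,dt),\qquad \Phi_t(y)=\frac{1}{\sqrt\pi\,t}\,e^{-|y|_2^2/t}.
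\]
Here $\Phi_t$ is $\sqrt\pi$ times the heat kernel at time $t/2$. We write $|\cdot|_2$ for the Euclidean norm, $|\cdot|$ for the maximum norm, and $B(x,r)=\{y:|y-x|\leq r\}$. Choose any positive integers $\zeta_n$ and put
\[
N=2^n\zeta_n,\qquad \Z_n^2=N^{-1}\Z^2,\qquad \chi_n=2^{\gamma^2n/2}N^2,
\]
where $\gamma>0$. An edge of $\Z_n^2$ with midpoint $m_e$ receives the resistance $e^{\gamma\phi_n(m_e)}$. Let $\cR^n_{a,a'}$ be the effective resistance between the left and right sides of the network $\Z_n^2\cap([-a,a]\times[-a',a'])$. In all statements, $\gamma_0>0$ is an absolute constant.

\begin{thm}\label{thm:res}
Let $\gamma<\gamma_0$, $q>0$ and $p=1000$. There is $C(q)<\infty$ such that for all $n$, $\zeta_n$ and $a\geq1/N$,
\[
\EE\big[(\cR^n_{a,qa})^{p}+(\cR^n_{a,qa})^{-p}\big]\leq C(q)\,(1\vee a^{-1}).
\]
In particular, the variables $\log \cR^n_{a,qa}$ form a tight family as long as $a$ stays away from $0$.
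\end{thm}

Let $X^{(n,x)}$ be the discrete-time walk on $\Z^2_n$, started at $x$, whose transition probabilities are proportional to the conductances. We use $\PP,\EE$ for the field and $P,E$ for the walk in a fixed field. Let $\tau_n$ be the exit time from $B(0,1)$.

\begin{thm}\label{thm:exit}
For $\gamma<\gamma_0$, the sequence $\log(\chi_n^{-1}E^0\tau_n)$ is tight.
\end{thm}

Let $\hat X^{(n,x)}$ be the path that equals $X^{(n,x)}_i$ at time $i/\chi_n$ and is linear between these times, and let $P^{(n,x)}$ be its law given the field. Split each lattice square along a diagonal and extend $x\mapsto P^{(n,x)}$ affinely to each triangle. This gives a random map
\[
P^{(n)}:\R^2\to\mathrm{Prob}\big(C([0,\infty),\R^2)\big).
\]
Paths carry the metric $d_{\rm Unif}(\omega,\omega')=\int_0^\infty e^{-s}\wedge\sup_{t\leq s}|\omega_t-\omega'_t|_2\,ds$, laws carry the associated Prokhorov metric $d_{\rm Prok}$, and maps carry the topology of locally uniform convergence. The main theorem is the following.

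\begin{thm}\label{thm:main}
For $\gamma<\gamma_0$, the maps $P^{(n)}$ are continuous and their laws form a tight sequence.
\end{thm}

\begin{cor}\label{cor:trace}
Let $\gamma<\gamma_0$, and let $Q_n$ be the law, given the field, of the walk from $0$ stopped at $\tau_n$ and viewed as a curve modulo time parameterization. The random measures $Q_n$ are tight. Moreover, given any subsequence, $\PP$-almost surely it has a further subsequence along which $Q_n$ converges weakly.
\end{cor}

\begin{rmk}
Theorems \ref{thm:res}, \ref{thm:exit} and \ref{thm:main} give Theorems 1.1, 1.4 and 1.5 of \cite{DW}, without the assumption $\zeta_n\geq\sqrt n$ made there. Theorem 1.1 of \cite{DW} is stated for all $a>0$ and proved for $a\geq1$. Some lower bound on $a$ is necessary: for $a=1/N$, the difference $\log\cR^n_{a,a}-\gamma\phi_n(0)$ is tight, while $\phi_n(0)$ has variance $n\log2$.
\end{rmk}

\begin{rmk}
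Corollary \ref{cor:trace} is the tightness of traces, cf.\ \cite[Theorem 1.2]{DW}. Our further subsequence may depend on the field. By Skorokhod's theorem it can be taken deterministic if the fields $\phi_n$ are recoupled. We do not claim almost sure convergence along a deterministic subsequence in the original coupling.
\end{rmk}

\subsection{Background and related work}

Biskup, Ding and Goswami \cite{BDG} studied the walk driven by the discrete Gaussian free field, and used planar duality to find its resistance and exit time exponents for all $\gamma$. The work closest to ours is \cite{DW}. We keep its central idea: resistance bounds at small scales force the energy of a current to spread out, and this makes the resistance at the next scale concentrate. We also follow \cite{DW} in localizing the white noise to decouple concentric annuli, in estimating exit times through the Green function, and in the final coupling and compactness argument, which there is modeled on \cite{BG}. No result of these papers is used.

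The savings over \cite{DW} come in three places. First, its Russo-Seymour-Welsh (RSW) estimate uses approximate conformal invariance and a comparison between the lattice and the continuum; ours is a deterministic inequality. Second, its concentration argument needs a finite-range approximation of the field, a comparison of meshes, percolation tail bounds, quantile ratios and resampling estimates; we propagate one moment bound with one Gaussian inequality. Third, its hitting estimates come from an algorithm that reroutes three flows; we use a Harnack inequality whose proof takes a few lines.

Armstrong, Bou-Rabee and Kuusi \cite{ABK} have recently gone well beyond tightness for a related model. They prove convergence at weak disorder, in every dimension $d\geq2$, for the continuum diffusion in a log-correlated potential made of finite-range layers. Their route to tightness passes through coarse-graining theory, a renormalization argument and large-scale regularity. Like theirs, our induction gains a fixed factor over a bounded number of scales and spends it on the missing layers of the field. Our gain comes from plane geometry, and no homogenization is involved.

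The deterministic tools have classical sources. Extremal length on networks is due to Duffin \cite{Duffin}, and Lemma \ref{lem:dual} is the easy half of blocking duality \cite{ACFP}. Lemma \ref{lem:circuit} is a discrete Courant-Lebesgue lemma. Lemma \ref{lem:hole} is a form of Widman's hole filling \cite{Widman}, and plays the role of the energy decay in \cite[Section 6]{DW}. The principle that a curve without straight pieces is long comes from Aizenman and Burchard \cite{AB}, and Bollob\'as and Riordan \cite{BR} used long crossings to prove an RSW theorem. Deriving a planar Harnack inequality from Moser's logarithmic estimate \cite{Moser} and an oscillation bound is a known argument in the continuum; see \cite{Granlund}, and see \cite{BCLR} for oscillation bounds by extremal length on planar graphs. The chaining of exit times in Section \ref{sec:tight} is as in \cite{BB}.

\subsection{Outline}

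\subsubsection{Resistance estimate}
We bound, by induction on the scale, the $p$-th moment of the conductance $\Lambda$ of all macroscopic paths in a box. The key quantity is $H$: one plus the product of the dual capacity of an annulus and the primal capacity of the next annulus.

\textbf{Section \ref{sec:net}} shows that the energy of a hard crossing decays by a factor $1-1/(2H)$ from one scale to the next. \textbf{Section \ref{sec:field}} shows that, under the induction hypothesis, the product of $H$ over $k$ scales has mean at most $C^k$. This is the only decoupling argument in the paper. \textbf{Section \ref{sec:rsw}} bounds $\Lambda$ by finitely many hard-crossing conductances plus a quarter of an average of $\Lambda$ at a smaller scale. \textbf{Section \ref{sec:conc}} closes the induction: the logarithm of a hard-crossing conductance has nonpositive mean by duality, and small fluctuations by the energy decay.

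\subsubsection{Random walk estimate}
\textbf{Section \ref{sec:exit}} proves a Harnack inequality with constant $e^{\sqrt H}$, so the same product bound supplies many good scales around each point. All other quantities are needed only up to small powers of the scale, and a union bound handles them. \textbf{Section \ref{sec:tight}} deduces equicontinuity of paths and of laws.

\subsection*{Convention on Constants}
The letters $C,c$ denote positive absolute constants that may differ at each occurrence. Throughout, $p=1000$ and $\gamma\leq1/(2p)$, and $\|\cdot\|_m$ is the norm of $L^m(\PP)$. A dyadic integer is one of $1,2,4,\dots$. From now on we multiply lengths by $N$, so that the lattice is $\Z^2$; only $\hat X$ and $P^{(n)}$ keep their original scaling.

\section{Preliminaries on electric networks}\label{sec:net}

In this section the conductances $c_e>0$ on $\Z^2$ are arbitrary. Let $\mathbb L\subset\R^2$ be the union of the closed edges of $\Z^2$, and let $\mathbb L^*=\mathbb L+(\frac12,\frac12)$. The set $\mathbb L\cap\mathbb L^*$ consists of the midpoints of edges. We identify an edge, its dual edge and their common midpoint. A \emph{primal arc} is a simple arc in $\mathbb L$, and a \emph{dual arc} is one in $\mathbb L^*$; their ends need not be vertices. Diameters refer to the maximum norm. We write $B^\circ(x,r)$ for the interior of $B(x,r)$, and $A(x,r)=B(x,2r)\setminus B^\circ(x,r)$.

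\subsection{Modulus and duality}

A \emph{weight} is a nonnegative function $\rho$ on the midpoints. For $S\subset\R^2$ let
\[
\rho(S)=\sum_{e\in S}\rho(e),\qquad \cE(\rho;S)=\sum_{e\in S}c_e\rho(e)^2,\qquad \cE(\rho)=\cE(\rho;\R^2).
\]
A weight is \emph{admissible} for a family $\Gamma$ of primal arcs if $\rho(\eta)\geq1$ for all $\eta\in\Gamma$. The \emph{modulus} $\Mod(\Gamma)$ is the least energy $\cE(\rho)$ of an admissible weight. All our families lie in a bounded set and consist of arcs of diameter at least $1$, and each such arc contains a midpoint. So the minimum is attained by a unique \emph{extremal} weight, which vanishes off the arcs of $\Gamma$. A star on any of our notations means that we use dual arcs and the conductances $1/c_e$.

If every arc of $\Gamma$ contains $m$ disjoint arcs from $\bigcup_i\Gamma_i$, then
\begin{equation}\label{eq:sub}
\Mod(\Gamma)\leq m^{-2}\sum_i\Mod(\Gamma_i),
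\end{equation}
because $m^{-1}\max_i\rho_i$ is admissible for $\Gamma$ when each $\rho_i$ is admissible for $\Gamma_i$.

For a function $f$ on the vertices of a subgraph of either lattice, let $\partial_tf$ be the set of edges of that subgraph with exactly one end in $\{f>t\}$. We will use the coarea identity
\begin{equation}\label{eq:coarea}
\int_\R\rho(\partial_tf)\,dt=\sum_e\rho(e)|\nabla f(e)|.
\end{equation}

Three kinds of families appear below.
\begin{itemize}
\item For $x\in\R^2$ and $r\geq1$, $\Lambda(x,r)$ is the modulus of the primal arcs in $B(x,3r)$ of diameter at least $r$.
\item For $x\in\Z^2$ and an integer $r\geq1$, $\capa(x,r)$ is the modulus of the primal arcs in $A(x,r)$ that join its two boundary components. Note that $\capa(x,r)\leq\Lambda(z,r)$ if $|z-x|\leq r$.
\item A \emph{bar} of width $w$ is a closed $3w\times w$ rectangle $U$ of any orientation. A \emph{crossing} is an arc in $U$ joining its short sides. For $w\geq1$, $\Mod(U)$ is the modulus of the primal crossings.
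\end{itemize}

\begin{lem}\label{lem:dual}
If each arc of a primal family $\Gamma$ meets each arc of a dual family $\Gamma^*$, then
\[
\Mod(\Gamma)\Mod^*(\Gamma^*)\leq1.
\]
\end{lem}
\begin{proof}
Let $\rho$ be extremal for $\Gamma$; we may assume $m=\cE(\rho)>0$. For $\eta\in\Gamma^*$, the indicator $\mathbf 1_\eta$ is admissible for $\Gamma$. Admissible weights form a convex set, so minimality gives $\sum_ec_e\rho(e)(\mathbf 1_\eta(e)-\rho(e))\geq0$. Thus $e\mapsto c_e\rho(e)/m$ is admissible for $\Gamma^*$, and its dual energy is $1/m$.
\end{proof}

\subsection{Decay of electric energy}

Let $x\in\Z^2$ and let $r\geq1$ be an integer. A \emph{circuit in $A(x,r)$} is a simple closed curve in $\mathbb L\cap A(x,r)$ that surrounds $B^\circ(x,r)$. Define
\[
H(x,r)=1+\capa^*(x,r)\capa(x,2r).
\]

\begin{lem}\label{lem:circuit}
For each weight $\rho$ there is a circuit $\sigma$ in $A(x,r)$ with $\rho(\sigma)^2\leq\capa^*(x,r)\,\cE(\rho;A(x,r))$.
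\end{lem}
\begin{proof}
Let $\rho^*$ be extremal for $\capa^*(x,r)$. View dual vertices as unit squares, and let $f$ be the $\rho^*$-distance from the squares in $B(x,r)$. Then $|\nabla f|\leq\rho^*$, and $f\geq1$ on the squares outside $B(x,2r)$. Hence for $0<t<1$ the primal edges of $\partial_tf$ contain a circuit in $A(x,r)$. By \eqref{eq:coarea}, one of these circuits satisfies $\rho(\sigma)\leq\sum_e\rho(e)\rho^*(e)$. Now apply Cauchy-Schwarz, recalling that $\rho^*$ vanishes off $A(x,r)$.
\end{proof}

\begin{lem}\label{lem:hole}
Let $\rho$ be the extremal weight of a bar $U$ of width at least $8r$. Then
\[
\cE(\rho;B^\circ(x,r))\leq\Big(1-\frac1{2H(x,r)}\Big)\cE(\rho;B(x,4r)).
\]
\end{lem}
\begin{proof}
Write $D=B^\circ(x,r)$ and $V=B(x,4r)\setminus D$. Take $\sigma$ from Lemma \ref{lem:circuit}, and let $\rho_0$ be extremal for $\capa(x,2r)$. We claim that
\[
\rho'=\rho\mathbf 1_{\R^2\setminus D}+\rho(\sigma)\rho_0
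\]
is admissible for $U$. Only crossings $\eta$ that meet $D$ need checking. Such a crossing is too long to stay in $B(x,4r)$, so $\rho_0(\eta)\geq1$. It remains to see that $S=(\eta\setminus D)\cup(\sigma\cap U)$ contains a crossing, for then $\rho'(\eta)\geq\rho(\eta\setminus D)+\rho(\sigma)\geq1$.

The set $S$ is a finite union of closed segments and points. If it contains no crossing, some curve in $U\setminus S$ joins the long sides of $U$. This curve meets $\eta$, necessarily in $D$. Its ends are at Euclidean distance at least $8r$, so it does not stay in $B(x,2r)$. It therefore meets $\sigma\cap U$, a contradiction. The claim follows.

We have $\rho'=0$ on $D$, $(\rho')^2\leq2\rho^2+2\rho(\sigma)^2\rho_0^2$ on $V$, and $\rho'=\rho$ elsewhere. So $\cE(\rho)\leq\cE(\rho')$ yields
\[
\cE(\rho;D)\leq\cE(\rho;V)+2\rho(\sigma)^2\capa(x,2r)\leq(2H(x,r)-1)\,\cE(\rho;V).
\]
Add $(2H(x,r)-1)\cE(\rho;D)$ to both sides.
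\end{proof}

\section{Basic properties of the field}\label{sec:field}

We quote two facts about Gaussian vectors. The first is the Maurey-Pisier inequality \cite[Theorem 2.2]{Pisier}: if $\xi$ is a standard Gaussian vector in $\R^d$ and $F:\R^d\to\R$ is Lipschitz, then
\begin{equation}\label{eq:MP}
\EE e^{F(\xi)-\EE F(\xi)}\leq\EE\exp\Big(\frac{\pi^2}8|\nabla F(\xi)|_2^2\Big).
\end{equation}
The second is Dudley's entropy bound combined with the Borell-TIS inequality \cite[Theorems 1.3.3 and 2.1.1]{AT}. Let $g$ be a centered Gaussian field on a finite set $S\subset\R^2$ of diameter at most $d$, with $\|g(y)-g(y')\|_2\leq\beta|y-y'|/d$. Then $\osc_Sg=\max_Sg-\min_Sg$ satisfies
\begin{equation}\label{eq:Dudley}
\|\osc_Sg\|_m\leq C\beta\sqrt m\qquad\text{for all }m\geq1.
\end{equation}

\subsection{Truncated fields}

Fix $n$ and $\zeta_n$; no constant will depend on them. For $R>0$ set
\[
h_R(y)=\int_{\zeta_n^2}^{(R\wedge N)^2}\int_{\R^2}\Phi_t(y-z)\,W(dz,dt),
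\]
with $h_R=0$ if $R\leq\zeta_n$. For $R>\zeta_n$, this stationary field has covariance
\begin{equation}\label{eq:cov}
K_R(y)=\EE[h_R(0)h_R(y)]=\int_{\zeta_n}^{R\wedge N}e^{-|y|_2^2/2s^2}\,\frac{ds}s.
\end{equation}
In particular $h_N$ has the law of $\phi_n(\cdot/N)$, and $h_R=h_N$ for $R\geq N$. We write $\Mod(\Gamma;h)$, $H(x,r;h)$ and so on for quantities computed with $c_e=e^{-\gamma h(e)}$. Our network is the one with $h=h_N$. The law of $h_R$ is invariant under isometries of the plane and under a change of sign. Consequently, if an isometry $\iota$ maps $\mathbb L$ onto $\mathbb L^*$, then
\begin{equation}\label{eq:sym}
\Mod^*(\iota\Gamma;h_R)\text{ has the same law as }\Mod(\Gamma;h_R).
\end{equation}

\begin{lem}\label{lem:coarse}
For $r\leq R$ we have $\|\Mod(\Gamma;h_R)\|_p\leq(R/r)^{p\gamma^2/2}\|\Mod(\Gamma;h_r)\|_p$, and likewise for $\Mod^*$.
\end{lem}
\begin{proof}
The field $g=h_R-h_r$ is independent of $h_r$ and has variance at most $\log(R/r)$. So $\|e^{\pm\gamma g(e)}\|_p\leq(R/r)^{p\gamma^2/2}$. Use the extremal weight for $h_r$ as a test weight for $h_R$, and apply Minkowski's inequality conditionally on $h_r$.
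\end{proof}

\subsection{Decoupling of scales}

For $M\geq1$, our induction hypothesis $\mathbf I(M,R)$ is the statement
\[
\|\Lambda(x,r;h_r)\|_p\leq M\qquad\text{for all }x\in\R^2\text{ and all real }1\leq r\leq R.
\]
By \eqref{eq:sym}, it implies the same bound for $\Lambda^*$.

\begin{lem}\label{lem:product}
There is an absolute constant $C_1\geq1$ with the following property. Assume $\mathbf I(M,R/2)$. If $x\in\Z^2$ and $r,k\geq1$ are integers with $8^kr\leq R$, then
\[
\EE\prod_{j=0}^{k-1}H(x,8^jr;h_R)\leq(C_1M^2)^k.
\]
\end{lem}
\begin{proof}
Put $r_i=8^ir$ for $i\in\Z$, and $H_j(h)=H(x,r_j;h)$. Let $V_j$ be the set of midpoints in the annulus $\{r_j\leq|y-x|\leq4r_j\}$. Adding a function $g$ to $h$ multiplies the dual capacity in $H_j$ by at most $e^{\gamma\max_{V_j}g}$, and the primal one by at most $e^{-\gamma\min_{V_j}g}$. Hence
\begin{equation}\label{eq:Hlip}
H_j(h+g)\leq H_j(h)\exp(\osc_{V_j}g).
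\end{equation}

Partition space-time into the shells
\[
D_i=\{(z,t):\tfrac34r_i\leq|z-x|\vee\sqrt t<6r_i\},\qquad i\in\Z,
\]
and let $\psi_i$ be the contribution to $h_R$ of the noise in $D_i$. The fields $\psi_i$ are independent and sum to $h_R$. Suppose $i\neq j$. If $r_j\leq|y-x|\leq4r_j$ and $(z,t)\in D_i$, then $|y-z|\vee\sqrt t\geq(r_i\vee r_j)/4$. Also $|\nabla\Phi_t(v)|\leq C(|v|\vee\sqrt t)^{-3}$, and $D_i$ has volume at most $Cr_i^4$. Joining $y,y'\in V_j$ by a path of length at most $C|y-y'|$ in the annulus, we get
\[
\|\psi_i(y)-\psi_i(y')\|_2\leq\frac{Cr_i^2|y-y'|}{(r_i\vee r_j)^3}\leq C8^{-|i-j|}\frac{|y-y'|}{r_j}.
\]
By \eqref{eq:Dudley}, the variables $Y_{ij}=\osc_{V_j}\psi_i$ satisfy $\|Y_{ij}\|_m\leq C8^{-|i-j|}\sqrt m$.

Let $O_j=\sum_{i\neq j}Y_{ij}$. Given $\mathcal J\subset\{0,\dots,k-1\}$, put $\beta_i=\sum_{j\in\mathcal J\setminus\{i\}}8^{-|i-j|}$, so that $\beta_i\leq1$ and $\sum_i\beta_i\leq|\mathcal J|$. We group the $Y_{ij}$ by the index $i$, use independence, and expand each exponential in its series:
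\begin{equation}\label{eq:Osum}
\EE\exp\Big(4\sum_{j\in\mathcal J}O_j\Big)=\prod_i\EE\exp\Big(4\sum_{j\in\mathcal J\setminus\{i\}}Y_{ij}\Big)\leq\prod_i(1+C\beta_i)\leq e^{C|\mathcal J|}.
\end{equation}
By \eqref{eq:Hlip}, $H_j(h_R)\leq H_j(\psi_j)e^{O_j}$. So Cauchy-Schwarz, independence and \eqref{eq:Osum} give
\[
\EE\prod_{j<k}H_j(h_R)\leq C^k\prod_{j<k}\|H_j(\psi_j)\|_2.
\]
Finally, replacing $R$ by $6r_j\leq R$ changes neither $\psi_j$ nor the proof of \eqref{eq:Osum}. Using \eqref{eq:Hlip} in the other direction, then \eqref{eq:Osum} with $\mathcal J=\{j\}$, and then Lemma \ref{lem:coarse} and the hypothesis, we find
\[
\|H_j(\psi_j)\|_2\leq C\|H_j(h_{6r_j})\|_4\leq C+C\|\Lambda^*(x,r_j;h_{6r_j})\|_8\,\|\Lambda(x,2r_j;h_{6r_j})\|_8\leq CM^2.\qedhere
\]
\end{proof}

\section{A deterministic Russo-Seymour-Welsh estimate}\label{sec:rsw}

The next proposition passes from hard crossings to arbitrary macroscopic arcs. It holds for every choice of conductances.

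\begin{prop}\label{prop:rsw}
There are an integer $L\geq2$ and a finite set $\mathcal U$ of bars, with widths in $[1/L,1]$, such that for all conductances, all $x\in\R^2$ and all $R\geq L$,
\begin{equation}\label{eq:rsw}
\Lambda(x,R)\leq\sum_{U\in\mathcal U}\Mod(x+RU)+\frac1{(14L)^2}\sum_{z\in L^{-1}\Z^2\cap B(0,3)}\Lambda(x+Rz,R/L).
\end{equation}
\end{prop}

The last sum has at most $(7L)^2$ terms, so its coefficients add up to at most $1/4$. The reason for \eqref{eq:rsw} is that an arc which crosses no bar must be very long, since rectifiable curves have tangents. Let $\mathcal U_L$ be the set of bars of width at most $1$ with corners in $L^{-1}\Z^2\cap B(0,4)$.

\begin{lem}\label{lem:long}
There is an integer $L\geq2$ such that every simple arc in $B(0,3)$ of diameter at least $1$ contains either a crossing of a bar in $\mathcal U_L$, or $14L$ disjoint subarcs of diameter $1/L$.
\end{lem}
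\begin{proof}
Otherwise there is a counterexample $\eta_L$ for each dyadic integer $L\geq2$. Cut $\eta_L$ into consecutive pieces of diameter $1/L$, the last one possibly smaller. Alternate pieces are disjoint, so there are at most $28L$ pieces. Parameterize $\eta_L$ by $[0,1]$, giving equal time to each piece. Then
\[
|\eta_L(s)-\eta_L(t)|\leq28|s-t|+2/L.
\]
By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a Lipschitz curve $\eta$ of diameter at least $1$. Such a curve has a nonzero derivative at some $t_0\in(0,1)$.

Use orthonormal coordinates with origin $\eta(t_0)$ and first axis along $\eta'(t_0)$. For small $a>0$, a piece of $\eta$ runs from $\{y_1<-2a\}$ to $\{y_1>2a\}$ inside $(-3a,3a)\times(-a/4,a/4)$. The same holds for $\eta_L$ when $L$ is large in the subsequence. Every arc with this property contains a crossing of $[-3a/2,3a/2]\times[-a/2,a/2]$, and of every bar whose corners are within $a/100$ of the corners of this one. Among these bars is one whose corners have dyadic rational coordinates in the original frame. It belongs to $\mathcal U_L$ for all large dyadic $L$, which contradicts the choice of $\eta_L$.
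\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rsw}]
Take $L$ from Lemma \ref{lem:long} and $\mathcal U=\mathcal U_L$. Split the arcs that define $\Lambda(x,R)$ according to the two alternatives of the lemma, rescaled by $R$. A subarc of diameter $R/L$ lies in $B(x+Rz,3R/L)$ for some $z\in L^{-1}\Z^2\cap B(0,3)$. Now apply \eqref{eq:sub} to the union of the two classes, then to the first class with $m=1$, and to the second with $m=14L$.
\end{proof}

\section{Concentration for resistance}\label{sec:conc}

This section proves the following bound and deduces Theorem \ref{thm:res} from it.

\begin{prop}\label{prop:main}
There are absolute constants $M$ and $\gamma_0>0$ such that $\mathbf I(M,R)$ holds for all $R\geq1$ whenever $\gamma<\gamma_0$.
\end{prop}

\subsection{Hard crossings}

The point of the next lemma is that its conclusion does not involve $M$.

\begin{lem}\label{lem:bar}
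For each $M\geq1$ there is $\gamma_1(M)>0$ such that the following holds for $\gamma<\gamma_1(M)$. If $U$ is a bar of width $w\geq1$ and $\mathbf I(M,w/2)$ holds, then $\|\Mod(U;h_w)\|_p\leq2$.
\end{lem}
\begin{proof}
We use the field $h_w$ throughout, and we may assume that $U$ has a primal crossing. Write $(h_w(e))_{e\in U}=G\xi$, where $G$ is a matrix and $\xi$ is a standard Gaussian vector. Then $F=\log\Mod(U)$ is a Lipschitz function of $\xi$.

\smallskip\noindent\textbf{The mean.}
Let $\iota$ be the rotation by a right angle about a midpoint nearest to the center of $U$. It maps $\mathbb L$ onto $\mathbb L^*$ and moves the center by a Euclidean distance less than $1\leq w$. So $U\cap\iota U$ is a $w\times w$ square, which crossings of $U$ and of $\iota U$ traverse in perpendicular directions. Any two such crossings meet, and Lemma \ref{lem:dual} gives $\Mod(U)\Mod^*(\iota U)\leq1$. By \eqref{eq:sym}, $\EE F\leq0$.

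\smallskip\noindent\textbf{The gradient.}
Let $\rho$ be the extremal weight at $\xi$, and let $\mu(e)=c_e\rho(e)^2/\cE(\rho)$, a probability measure. Testing with $\rho$ gives
\[
F(\xi+v)\leq F(\xi)+\log\sum_e\mu(e)e^{-\gamma(Gv)(e)},
\]
with equality at $v=0$. Thus $\nabla F=-\gamma G^{\mathsf T}\mu$ wherever $F$ is differentiable, and there
\[
|\nabla F|_2^2=\gamma^2J,\qquad J=\sum_{e,e'}\mu(e)\mu(e')K_w(e-e').
\]
Define the integer $\ell$ by $8^\ell\leq w<8^{\ell+1}$. For $0\leq k\leq\ell$, put $s_k=8^{\ell-k}$ and $\mu_k=\max_{x\in s_k\Z^2}\mu(B^\circ(x,s_k))$. The boxes in this maximum cover the plane, so $\sum_{e'}\mu(e')e^{-|e-e'|_2^2/2s^2}\leq C\mu_k$ for all $e$ and all $s\in[s_k,8s_k]$. By \eqref{eq:cov},
\[
J\leq C\sum_{k=0}^\ell\mu_k.
\]

\smallskip\noindent\textbf{Decay of $\mu_k$.}
Set
\begin{equation}\label{eq:T}
T=8^{19}C_1M^2.
\end{equation}
Call $k\in\{1,\dots,\ell\}$ bad if $\prod_{j<k}H(x,8^js_k)>T^k$ for some $x\in s_k\Z^2$ such that $B(x,s_k)$ meets $U$. There are at most $C64^k$ such points. By Lemma \ref{lem:product} and Markov's inequality, $k$ is bad with probability at most $C8^{-k}$. So the largest bad index $k_*$, taken to be $0$ if there is none, satisfies $\EE e^{k_*}\leq C$.

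If $k_*<k\leq\ell$, the inequality of arithmetic and geometric means gives $\sum_{j<k}1/H(x,8^js_k)\geq k/T$ for all these $x$. Applying Lemma \ref{lem:hole} at the $k$ scales $8^js_k\leq w/8$, we obtain $\mu_k\leq e^{-k/(2T)}$. Since $\mu_k\leq1$ always, $J\leq C(k_*+T)$.

We now apply \eqref{eq:MP} to $pF$ and use $\EE F\leq0$:
\[
\EE\Mod(U)^p\leq\EE\exp\big(C\gamma^2(k_*+T)\big).
\]
By Jensen's inequality and $\EE e^{k_*}\leq C$, the right side is at most $2$ once $\gamma$ is small in terms of $M$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $L$ and $\mathcal U$ from Proposition \ref{prop:rsw}, and set $M=8|\mathcal U|+200L^2$. Choose $\gamma_0\leq\gamma_1(M)\wedge\frac1{2p}$ with $L^{p\gamma_0^2/2}\leq2$. For $1\leq r\leq L$, test $\Lambda(x,r)$ with the weight equal to $1$ on $B(x,3r)$. This box has at most $100L^2$ midpoints, and $\|e^{-\gamma h_r(e)}\|_p\leq2$. So $\mathbf I(M,L)$ holds.

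Now let $R\geq L$ and assume $\mathbf I(M,R/2)$. The bars $x+RU$ in \eqref{eq:rsw} have widths in $[R/L,R]$. By Lemmas \ref{lem:coarse} and \ref{lem:bar},
\[
\|\Mod(x+RU;h_R)\|_p\leq4,\qquad\|\Lambda(x+Rz,R/L;h_R)\|_p\leq2M.
\]
Hence \eqref{eq:rsw} gives $\|\Lambda(x,R;h_R)\|_p\leq4|\mathcal U|+M/2\leq M$. This shows that $\mathbf I(M,2^iL)$ implies $\mathbf I(M,2^{i+1}L)$ for every $i\geq0$.
\end{proof}

For the rest of the paper $\gamma<\gamma_0$, the field is $h_N$, and $M$ and $T$ are the absolute constants given by Proposition \ref{prop:main} and \eqref{eq:T}. Since $p^2\gamma^2\leq1$, Lemma \ref{lem:coarse} yields
\begin{equation}\label{eq:Lmom}
\EE\Lambda(z,r)^p+\EE\Lambda^*(z,r)^p\leq C(1\vee N/r)\qquad\text{for all }z\in\R^2,\ r\geq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:res}]
In lattice units the rectangle is $[-m,m]\times[-m',m']$, where $m=\lfloor aN\rfloor\geq1$ and $m'=\lfloor qaN\rfloor$. Let $\cR$ be its resistance and $\Gamma$ its family of primal left-right arcs. Let $\Gamma^*$ be the family of dual top-bottom arcs in $[-m,m]\times[-m'-\frac12,m'+\frac12]$.

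If $\rho$ is extremal for $\Gamma$, the $\rho$-distance from the left side, truncated at $1$, is a test function in Dirichlet's principle. So $\cR^{-1}\leq\Mod(\Gamma)$. Next let $u$ be the voltage with values $0$ and $1$ on the two sides; its energy is $\cR^{-1}$. For $0<t<1$, the dual edges of the cut set $\partial_tu$ contain an arc of $\Gamma^*$. By \eqref{eq:coarea} and Cauchy-Schwarz, $1\leq\Mod^*(\Gamma^*)\cR^{-1}$.

All arcs of $\Gamma$ and $\Gamma^*$ have diameter at least $r=\max\{1,(1\wedge q)aN\}$, and they lie in a box of radius $C(q)r$. By \eqref{eq:sub}, each of the two moduli is at most a sum of $C(q)$ terms of the form $\Lambda(z,r)$ or $\Lambda^*(z,r)$. The theorem follows from \eqref{eq:Lmom}.
\end{proof}

\section{Tightness of the expected exit time}\label{sec:exit}

For $x\in\Z^2$ and an integer $r\geq1$, let $\tau(x,r)$ be the exit time of the walk from $B^\circ(x,r)$. Given $k\geq1$, we use the notation
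\begin{equation}\label{eq:param}
\lambda=8^k,\qquad t_k=\lceil\chi_n\lambda^{-5}\rceil,\qquad b=\text{the largest dyadic integer not exceeding }N/\lambda^2.
\end{equation}
We always assume $N\geq\lambda^3$, so that $b\geq8$. The next proposition contains everything we need about the walk.

\begin{prop}\label{prop:good}
There are absolute constants $k_0$ and $\theta<1$ such that, for $k\geq k_0$ and $N\geq\lambda^3$, there is an event $\Omega_k$ with $\PP(\Omega_k)\geq1-C/\lambda$ on which the following hold for all vertices $y\in B(0,\lambda^6N)$.
\begin{enumerate}
\item[(i)] $E^y\tau(y,2R)\leq C\chi_n(R/N)^2(\lambda N/R)^{1/25}$ for all dyadic integers $R\leq N$.
\item[(ii)] $P^y(\tau(y,\lambda b)>t_k)\geq\lambda^{-1/4}$.
\item[(iii)] If $|y'-y|\leq b/2$, the exit distributions from $B^\circ(y,\lambda b)$ of the walks started at $y$ and $y'$ are within $\theta^k$ in total variation.
\end{enumerate}
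\end{prop}

\subsection{Harnack inequality and Green function}

In this subsection the conductances are again arbitrary. Write $\cD(f,g)=\sum_ec_e\nabla f(e)\nabla g(e)$ and $\cD(f)=\cD(f,f)$. Let $\mm$ be the measure on $\Z^2$ that gives a vertex the total conductance of its four edges. Fix $x\in\Z^2$ and an integer $r\geq1$. If $d$ is the distance from $B(x,2r)$ for the extremal weight of $\capa(x,2r)$, then $f=(1-d)_+$ satisfies
\begin{equation}\label{eq:cutoff}
f=1\text{ on }B(x,2r),\qquad f=0\text{ off }B^\circ(x,4r),\qquad\cD(f)\leq\capa(x,2r).
\end{equation}

\begin{lem}\label{lem:harnack}
Let $u\geq0$ be a function on the vertices of $B(x,4r)$ that is superharmonic in $B^\circ(x,4r)$, and let $H=H(x,r)$. There is a circuit $\sigma$ in $A(x,r)$ with $\max_\sigma u\leq e^{\sqrt H}\min_\sigma u$. If $u$ is harmonic in $B^\circ(x,4r)$, then
\begin{equation}\label{eq:oscdecay}
\osc_{B(x,r)}u\leq(1-e^{-\sqrt H})\osc_{B(x,4r)}u.
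\end{equation}
\end{lem}
\begin{proof}
There are finitely many circuits, so by adding a small constant we may assume $u>0$. Take $f$ from \eqref{eq:cutoff}. Superharmonicity gives $\cD(u,f^2/u)\geq0$. Denoting values at the two ends of an edge by subscripts, we have
\[
(u_1-u_2)\Big(\frac{f_1^2}{u_1}-\frac{f_2^2}{u_2}\Big)=(f_1-f_2)^2-u_1u_2\Big(\frac{f_1}{u_1}-\frac{f_2}{u_2}\Big)^2.
\]
When $f_1=f_2=1$, the subtracted term equals $(u_1-u_2)^2/(u_1u_2)\geq(\log u_1-\log u_2)^2$. Summing over edges gives $\cE(|\nabla\log u|;B(x,2r))\leq\capa(x,2r)$. Lemma \ref{lem:circuit} now provides a circuit on which $\log u$ oscillates by at most $\sqrt H$.

For \eqref{eq:oscdecay}, subtract from $u$ its minimum over $B(x,4r)$ and apply the first claim. By the maximum principle, the values of $u$ on $B(x,r)$ lie between $\min_\sigma u$ and $\max_\sigma u$.
\end{proof}

Below, $[y]_s$ denotes a point of $s\Z^2$ nearest to $y$.

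\begin{lem}\label{lem:green}
For every vertex $y\in B(x,r)$,
\begin{equation}\label{eq:lower}
E^y\tau(x,4r)\geq e^{-\sqrt{H(x,r)}}\,\frac{\mm(B(x,r))}{\capa(x,2r)}.
\end{equation}
For every vertex $y$ and every dyadic integer $R$,
\begin{equation}\label{eq:upper}
E^y\tau(y,2R)\leq\sum_{s=1,2,4,\dots,R}\Lambda^*([y]_s,s)\,\mm(B([y]_s,3s)).
\end{equation}
\end{lem}
\begin{proof}
In each case, let $g(z)\mm(z)$ be the expected number of visits to $z$ before the exit time $\tau$ from the open box in question. Then $E^y\tau=\sum_zg(z)\mm(z)$. By reversibility, $\cD(g,\varphi)=\varphi(y)$ for all $\varphi$ vanishing off the box. In particular, $g$ is superharmonic in the box and harmonic there except at $y$. For a bounded interval $I\subset[0,\infty)$, let $g_I(z)$ be the length of $I\cap[0,g(z)]$. This is a nondecreasing $1$-Lipschitz function of $g(z)$, so
\begin{equation}\label{eq:trunc}
\cD(g_I)\leq\cD(g,g_I)=g_I(y)\leq|I|.
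\end{equation}

For \eqref{eq:lower}, apply Lemma \ref{lem:harnack} to $g$ and put $a=\max_\sigma g$. By the minimum principle, $g\geq e^{-\sqrt{H(x,r)}}a$ on $B(x,r)$. By the maximum principle, $g\leq a$ on and outside $\sigma$, hence at both ends of each edge where the function $f$ of \eqref{eq:cutoff} varies. Therefore
\[
1=\cD(g,f)=\cD(g_{[0,a]},f)\leq\sqrt{a\capa(x,2r)},
\]
and \eqref{eq:lower} follows.

For \eqref{eq:upper}, the maximum principle shows that $g\leq g(y)$, and that $S_t=\{g>t\}$ is connected and contains $y$ when $0\leq t<g(y)$. Let $I_s$ be the interval of those $t$ for which $s$ is the least dyadic integer with $S_t\subset B^\circ(y,2s)$. For $t\in I_s$, the outer boundary of $S_t$ is a dual cycle of diameter at least $s$ in $B(y,2s)\subset B([y]_s,3s)$. Apply \eqref{eq:coarea} to $g_{I_s}$ and the extremal weight of $\Lambda^*([y]_s,s)$. Cauchy-Schwarz and \eqref{eq:trunc} give $|I_s|^2\leq\Lambda^*([y]_s,s)|I_s|$. Since $E^y\tau=\int_0^{g(y)}\mm(S_t)\,dt$, we obtain \eqref{eq:upper}.
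\end{proof}

\subsection{The reversible measure}

For $z\in\Z^2$ and an integer $1\leq r\leq N$, the mean $\EE\mm(B(z,3r))=4(6r+1)^22^{\gamma^2n/2}$ is comparable to $\chi_n(r/N)^2$. Let $Z(z,r)=\mm(B(z,3r))/\EE\mm(B(z,3r))$. The theory of multiplicative chaos \cite{Kahane} gives sharp estimates for such variables, but a crude one suffices here.

\begin{lem}\label{lem:mass}
Let $\Xi(z,r)=\max\{\Lambda(z,r),\Lambda^*(z,r),Z(z,r),1/Z(z,r)\}$. Then for all $t\geq1$,
\[
\PP(\Xi(z,r)>t)\leq Ct^{-p}N/r.
\]
\end{lem}
\begin{proof}
The first two terms are covered by \eqref{eq:Lmom}. There is a deterministic probability measure $\nu\leq Cr^{-2}$ on the midpoints of $B(z,4r)$ such that $Z(z,r)=Z_N$, where
\[
Z_s=\sum_e\nu(e)\frac{e^{-\gamma h_s(e)}}{\EE e^{-\gamma h_s(e)}}.
\]
Treating $|y|\leq s$ and $|y|>s$ separately in \eqref{eq:cov}, we find
\[
0\leq e^{K_s(y)}-1\leq\frac{Cs}{1+|y|}e^{-|y|^2/4s^2}\qquad\text{for all }s>0.
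\]
This gives $\mathrm{Var}(Z_s)\leq C(s/r)^2$. Together with H\"older's inequality and $\binom p2\gamma^2\leq1$, it also gives
\[
\EE Z_N^p=\sum_{e_1,\dots,e_p}\prod_i\nu(e_i)\prod_{i<j}e^{\gamma^2K_N(e_i-e_j)}\leq\sum_{e,e'}\nu(e)\nu(e')e^{K_N(e-e')}\leq CN/r,
\]
which handles the third term.

For the last term, let $s=rt^{-p}$. The field $g=h_N-h_s$ is independent of $h_s$ and has variance $v\leq\log(N/s)$. Given $h_s$, the ratio $Z_N/Z_s$ is a convex combination of the variables $e^{-\gamma g(e)-\gamma^2v/2}$. By Jensen's inequality, $\EE(Z_s/Z_N)^{2p}\leq e^{(2p^2+p)\gamma^2v}\leq N/s$. Hence
\[
\PP(Z_N<1/t)\leq\PP(Z_s<1/2)+\PP(Z_s/Z_N>t/2)\leq C(s/r)^2+Ct^{-2p}N/s\leq Ct^{-p}N/r.\qedhere
\]
\end{proof}

\subsection{Good environments}

\begin{proof}[Proof of Proposition \ref{prop:good}]
Let $\Omega_k$ be the event that
\begin{align}
\Xi(z,r)&\leq(\lambda N/r)^{1/50}&&\text{for all dyadic }r\leq N\text{ and }z\in r\Z^2\cap B(0,\lambda^7N),\label{eq:good1}\\
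\prod_{j=0}^{k-1}H(x,8^jb)&\leq T^k&&\text{for all }x\in b\Z^2\cap B(0,\lambda^7N).\label{eq:good2}
\end{align}
Since $p/50=20$, Lemmas \ref{lem:mass} and \ref{lem:product} give
\[
\PP(\Omega_k^c)\leq C\sum_{r\leq N\text{ dyadic}}\lambda^{14}(N/r)^3(\lambda N/r)^{-20}+C\lambda^{18}8^{-19k}\leq C/\lambda.
\]
Assume that $\Omega_k$ occurs. Inserting \eqref{eq:good1} into \eqref{eq:upper} and summing a geometric series proves (i), in fact for all vertices of $B(0,2\lambda^6N)$.

Let $x=[y]_b$. Since $H\geq1$, \eqref{eq:good2} shows that at least $k/2$ of the scales $r=8^jb$, $0\leq j<k$, satisfy $H(x,r)\leq T^2$. Call these scales good. All the boxes $B(x,4r)$ lie in $B(y,\lambda b)$, and $B(x,b)$ contains the points $y,y'$ of (iii). The probability of exiting $B^\circ(y,\lambda b)$ in a given set is harmonic in the starting point. Applying \eqref{eq:oscdecay} at each good scale proves (iii) with $\theta=(1-e^{-T})^{1/2}$.

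For (ii), fix one good scale $r$ and let $\tau=\tau(x,4r)\leq\tau(y,\lambda b)$. Note that $N/r\leq2\lambda^2$. We have $\capa(x,2r)\leq\Lambda([x]_{2r},2r)$ and $B(x,r)\supset B([x]_{r/4},3r/4)$. So \eqref{eq:lower} and \eqref{eq:good1} give the first bound below, and (i) with $R=4r$ gives the second:
\[
E^y\tau\geq c\chi_n(r/N)^2\lambda^{-3/25},\qquad\max_{z\in B(x,4r)}E^z\tau\leq C\chi_n(r/N)^2\lambda^{3/25}.
\]
The lower bound is at least $c\chi_n\lambda^{-4-3/25}$, which exceeds $2t_k$ for large $k$ because $\chi_n\geq\lambda^6$. By the Markov property, $E^y\tau\leq t_k+P^y(\tau>t_k)\max_zE^z\tau$. Hence $P^y(\tau>t_k)\geq c\lambda^{-6/25}\geq\lambda^{-1/4}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
Let $R$ be the largest dyadic integer not exceeding $N$. Then $\tau(0,\lambda b)\leq\tau_n\leq\tau(0,2R)$. On $\Omega_k$, parts (i) and (ii) give $\lambda^{-6}\leq\chi_n^{-1}E^0\tau_n\leq C\lambda$. For each $k\geq k_0$ this applies to all but finitely many $n$, and $\PP(\Omega_k^c)\leq C8^{-k}$. Tightness follows.
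\end{proof}

\section{Tightness with time parameterization}\label{sec:tight}

We keep the notation \eqref{eq:param} and increase $k_0$ when necessary. For a walk $X$ on $\Z^2$, the rescaled path $\hat X$ takes the value $X_i/N$ at time $i/\chi_n$. For a path $\omega$, put
\[
\Delta(\omega;S,\delta)=\sup\{|\omega_s-\omega_{s'}|:s,s'\in[0,S],\ |s-s'|\leq\delta\}.
\]

\subsection{Equicontinuity of paths}

\begin{lem}\label{lem:paths}
Let $k\geq k_0$ and $N\geq\lambda^3$. On $\Omega_k$, every vertex $y\in B(0,\lambda N)$ satisfies
\[
P^y\big(\Delta(\hat X;\lambda,\lambda^{-5})>3\lambda^{-1/2}\big)\leq1/\lambda.
\]
\end{lem}
\begin{proof}
Start the walk at a vertex $z\in B(0,\lambda^6N/2)$. To travel a distance $N/\sqrt\lambda$, it must complete $\lfloor\sqrt\lambda\rfloor$ successive exits from boxes of radius $\lambda b\leq N/\lambda$, each centered at the previous exit point. If this happens by time $t_k$, each of these exits takes at most $t_k$ steps. By Proposition \ref{prop:good}(ii) and the strong Markov property,
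\begin{equation}\label{eq:block}
P^z\Big(\max_{i\leq t_k}|X_i-z|\geq N/\sqrt\lambda\Big)\leq(1-\lambda^{-1/4})^{\lfloor\sqrt\lambda\rfloor}\leq\lambda^{-7}.
\end{equation}
Now run the walk from $y$ for $\lambda^6$ blocks of $t_k$ steps, which cover the time interval $[0,\lambda\chi_n]$. Say that a block fails if the walk moves a distance $N/\sqrt\lambda$ from its position at the start of the block. Up to and including the first failure, all blocks start in $B(0,\lambda N+\lambda^{11/2}N)\subset B(0,\lambda^6N/2)$. By \eqref{eq:block}, a failure occurs with probability at most $1/\lambda$. If there is none, the asserted bound on $\Delta$ holds, since two times at distance at most $t_k$ lie in the same block or in adjacent blocks.
\end{proof}

\subsection{Equicontinuity of laws}

\begin{lem}\label{lem:laws}
There is a sequence of absolute constants $\varepsilon_k\to0$ with the following property. Let $k\geq k_0$ and $N\geq\lambda^{15}$. On $\Omega_k\cap\Omega_{5k}$, all vertices $y,y'\in B(0,\lambda N)$ with $|y-y'|\leq N\lambda^{-11}$ satisfy
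\[
d_{\rm Prok}\big(P^{(n,y/N)},P^{(n,y'/N)}\big)\leq\varepsilon_k.
\]
\end{lem}
\begin{proof}
We apply Proposition \ref{prop:good} with $5k$ in place of $k$. Let $b'$ be the corresponding value of $b$, and let $R=\lambda^5b'$. Then $|y-y'|\leq b'/2$, and $R$ is within a factor $2$ of $N\lambda^{-5}$. By (iii), we can couple the walks $X,X'$ from $y,y'$ so that, except with probability $\theta^{5k}$, they leave $B^\circ(y,R)$ at the same vertex and take the same steps afterwards. Let $\varsigma,\varsigma'$ be their exit times divided by $\chi_n$. By (i), both have mean at most $C\lambda^{-9}$.

Outside an event of probability $\theta^{5k}+C/\lambda$, the coupling succeeds, $\varsigma\vee\varsigma'\leq\lambda^{-5}$, and both paths satisfy $\Delta(\,\cdot\,;\lambda,\lambda^{-5})\leq3\lambda^{-1/2}$, by Lemma \ref{lem:paths}. Suppose that this is so, and say $\varsigma\leq\varsigma'$. Up to time $\varsigma'$, both rescaled paths stay within $3\lambda^{-1/2}$ of their starting points. For $s\in[\varsigma',\lambda]$ we have $\hat X'_s=\hat X_{s-\varsigma'+\varsigma}$, which is within $3\lambda^{-1/2}$ of $\hat X_s$. So $\sup_{s\leq\lambda}|\hat X_s-\hat X'_s|\leq7\lambda^{-1/2}$. This bounds $d_{\rm Unif}(\hat X,\hat X')$ by a quantity that tends to $0$ with $1/k$, and the lemma follows.
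\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By construction, $x\mapsto P^{(n,x)}$ is $CN$-Lipschitz in total variation, so it is continuous. For an integer $j\geq1$ and $\delta>0$, let $\mathcal K(j,\delta)$ be the set of continuous maps $x\mapsto Q^x$ such that, for all $x,x'\in B(0,j)$ with $|x-x'|\leq\delta$,
\[
Q^x(|\omega_0-x|\leq1)=1,\qquad Q^x\big(\Delta(\omega;j,\delta)>1/j\big)\leq1/j,\qquad d_{\rm Prok}(Q^x,Q^{x'})\leq1/j.
\]
This set grows as $\delta$ decreases.

Fix $\varepsilon>0$ and $j$. Take $k$ large in terms of $\varepsilon$ and $j$, and suppose that $N\geq\lambda^{15}$. If $|x-x'|\leq\lambda^{-12}$, the corners of the triangles containing $x$ and $x'$ are within $\lambda^{-11}$ of one another. The bounds of Lemmas \ref{lem:paths} and \ref{lem:laws} are preserved under convex combinations. Hence $P^{(n)}\in\mathcal K(j,\lambda^{-12})$ on $\Omega_k\cap\Omega_{5k}$, an event of probability at least $1-\varepsilon2^{-j}$. For the finitely many remaining $n$, we have $P^{(n)}\in\mathcal K(j,\delta)$ for a small deterministic $\delta$, by the Lipschitz bound above and because $\hat X$ is $\chi_n/N$-Lipschitz. So there are $\delta_j>0$ with
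\[
\PP\Big(P^{(n)}\in\bigcap_{j\geq1}\mathcal K(j,\delta_j)\Big)\geq1-\varepsilon\qquad\text{for all }n.
\]
For each $x$, the laws $Q^x$ arising from maps in this intersection are tight, by the usual modulus of continuity criterion \cite[Theorem 7.3]{Bill}. By Prokhorov's theorem they form a relatively compact set. The maps are also equicontinuous on bounded sets. By the Arzel\`a-Ascoli theorem the intersection is relatively compact, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trace}]
Fix $\varepsilon>0$. By Theorems \ref{thm:exit} and \ref{thm:main} and Markov's inequality, there is a deterministic compact set of probability measures that, for each $n$, contains the law of $(\hat X^{(n,0)},\tau_n/\chi_n)$ given the field with $\PP$-probability at least $1-\varepsilon$. The map sending $(\omega,s)$ to the curve $(\omega_{su})_{u\in[0,1]}$ is continuous. So there is a compact set $\mathcal K$ with $\PP(Q_n\in\mathcal K)\geq1-\varepsilon$ for all $n$, which is the first claim. By Fatou's lemma, along any given subsequence $Q_n\in\mathcal K$ infinitely often with probability at least $1-\varepsilon$. Letting $\varepsilon\to0$ proves the second claim.
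\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem{AB} M.~Aizenman and A.~Burchard. H\"older regularity and dimension bounds for random curves. \emph{Duke Math. J.} 99 (1999), 419--453.

\bibitem{ACFP} N.~Albin, J.~Clemens, N.~Fernando and P.~Poggi-Corradini. Blocking duality for $p$-modulus on networks and applications. \emph{Ann. Mat. Pura Appl.} 198 (2019), 973--999.

\bibitem{ABK} S.~Armstrong, A.~Bou-Rabee and T.~Kuusi. Anomalous scaling limit of a Brownian particle in a log-correlated potential. arXiv:2610.12335, 2026.

\bibitem{BB} M.~T. Barlow and R.~F. Bass. The construction of Brownian motion on the Sierpinski carpet. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 225--257.

\bibitem{BCLR} M.~Basok, D.~Chelkak, B.~Laslier and M.~Russkikh. Harmonic functions on Tutte embeddings and linearized Monge-Amp\`ere equation. arXiv:2511.06587, 2025.

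\bibitem{BG} N.~Berestycki and E.~Gwynne. Random walks on mated-CRT planar maps and Liouville Brownian motion. \emph{Comm. Math. Phys.} 395 (2022), 773--857.

\bibitem{Bill} P.~Billingsley. \emph{Convergence of Probability Measures}, second edition. Wiley, 1999.

\bibitem{BDG} M.~Biskup, J.~Ding and S.~Goswami. Return probability and recurrence for the random walk driven by two-dimensional Gaussian free field. \emph{Comm. Math. Phys.} 373 (2020), 45--106.

\bibitem{BR} B.~Bollob\'as and O.~Riordan. The critical probability for random Voronoi percolation in the plane is $1/2$. \emph{Probab. Theory Related Fields} 136 (2006), 417--468.

\bibitem{DW} J.~Ding and J.~Wang. Tightness for random walks driven by the two-dimensional Gaussian free field at high temperature. arXiv:2409.18492, 2024.

\bibitem{Duffin} R.~J. Duffin. The extremal length of a network. \emph{J. Math. Anal. Appl.} 5 (1962), 200--215.

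\bibitem{Granlund} S.~Granlund. Harnack's inequality in the borderline case. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 5 (1980), 159--163.

\bibitem{Kahane} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.

\bibitem{Moser} J.~Moser. On Harnack's theorem for elliptic differential equations. \emph{Comm. Pure Appl. Math.} 14 (1961), 577--591.

\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis (Varenna, 1985)}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{Widman} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.} 5 (1971), 299--308.

\end{thebibliography}
\end{document}
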